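\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{problem}[lemma]{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}

\title{A short proof that regular graphs have approximate path decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Montgomery, M\"uyesser, Pokrovskiy and Sudakov proved that almost all edges of a $d$-regular graph can be split into paths of length $(1-o(1))d$, answering approximately a question that Kotzig asked in 1957. We give a short proof of their theorem, with error terms polynomially small in $d$. Apart from basic probability, it uses only a theorem of Lov\'asz from 1968 and a theorem of Mader from 1972.
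\end{abstract}

\section{Introduction}\label{sec:intro}

To decompose a graph is to partition its edges into subgraphs of a prescribed kind. The oldest results of this type, such as Kirkman's for triangles and Walecki's for Hamilton cycles, concern complete graphs. For arbitrary graphs, a basic result is the theorem of Lov\'asz~\cite{Lov} that $n/2$ paths and cycles suffice to decompose any graph on $n$ vertices. In a $d$-regular graph, these paths and cycles have average length at least $d$. It is much harder to control their individual lengths. Kotzig~\cite{Kot} showed in 1957 that a cubic graph decomposes into paths of length $3$ exactly when it has a perfect matching, and asked about larger degrees.

\begin{problem}\label{prob:kotzig}
For odd $d$, determine the $d$-regular graphs that have a decomposition into paths of length $d$.
\end{problem}

Favaron, Genest and Kouider~\cite{FGK} conjectured that a perfect matching is always enough. Montgomery, M\"uyesser, Pokrovskiy and Sudakov~\cite{MMPS} proved that an approximate decomposition exists in every regular graph of large degree.

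\begin{theorem}[\cite{MMPS}]\label{thm:main}
For each $\eps>0$ there is $d_0$ such that, whenever $d\geq d_0$, every $d$-regular graph on $n$ vertices contains edge-disjoint paths of length $\lceil(1-\eps)d\rceil$ which together cover all but at most $\eps nd$ of its edges.
\end{theorem}

Related questions on path forests have since advanced considerably. Following work of Christoph, Dragani\'c, Gir\~ao, Hurley, Michel and M\"uyesser~\cite{CDGHMM}, recent preprints of Chen, Folz and Shan~\cite{CFS26} and of Liu and Gao~\cite{LG} prove, respectively, the linear arboricity conjecture for large degrees and the Magnant--Martin conjecture on partitioning the vertices of a regular graph into few paths. These results bound numbers of forests or paths, and do not prescribe lengths. We know of no proof of Theorem~\ref{thm:main} other than the original one.

In this paper we give a much shorter proof. The argument in~\cite{MMPS} sets aside small dense subgraphs, called \emph{dense spots}, covers most other edges by path forests built from matchings, and extends the paths until they are long or end in a dense spot. This needs repeated use of the local lemma, a set that samples every dense spot accurately, the near-regularisation method of~\cite{CJMM}, and the tree packing theorem of~\cite{BHPT}. We keep the idea of treating dense spots separately, but need none of these four ingredients. We choose the dense spots so that what remains is an expander, in which paths can be found greedily. Inside a dense spot, we average out the lengths of the paths given by Lov\'asz's theorem. No path has to pass from one part to another.

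Two further sources should be credited. The notion of cut-density, and the method of applying Lov\'asz's theorem outside a random set through which the paths are then connected, are due to Conlon, Fox and Sudakov~\cite{CFS14}. In particular, Lemma~\ref{lem:connect} and its proof are adapted from their Lemma~3.2. Stringing together highly connected subgraphs, as we do in Section~\ref{sec:expander}, is similar in spirit to part of Pokrovskiy's proof of his hyperstability theorem~\cite{Pok}.

In Section~\ref{sec:prelim} we sketch the proof and reduce it to three lemmas, which are proved in Sections~\ref{sec:partition}--\ref{sec:dense}. Section~\ref{sec:concluding} contains some concluding remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
All graphs are finite and simple. The \emph{length} of a path is its number of edges, and a \emph{path forest} is a vertex-disjoint union of paths. For $S\subset V(H)$, we write $\partial_H(S)$ for the number of edges of $H$ with exactly one end in $S$. For a partition $\cU$ of $V(H)$, we write $\partial_H(\cU)$ for the number of edges of $H$ that join different parts. The number of edges between disjoint sets $A$ and $B$ is $e(A,B)$. For real $\kappa$, a graph is \emph{$\kappa$-connected} if it has more than $\kappa$ vertices and stays connected when fewer than $\kappa$ vertices are deleted. We write $x\ll y$ to mean that $x$ is positive and sufficiently small in terms of $y$. Logarithms are natural.

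\subsection{Proof sketch}
Let $G$ be $d$-regular, let $\ell=\lceil(1-\eps)d\rceil$, and let $K$ be a large constant. The proof has three steps.

\begin{enumerate}[label=\roman*)]
\item We repeatedly cut off a minimal vertex set with small edge boundary. If `small' is measured by a suitable quadratic function, then minimality forces each such set to be dense across all of its own cuts. These sets, each of size at most $2Kd$, are our dense spots. In the remaining graph, every set of at most $Kd$ vertices expands.

\item In the expander we reserve a few random edges, and then remove paths of length $\ell$ greedily, allowing each path a bounded number of reserved edges. If many edges are left over, then they contain many highly connected pieces, each of which can be crossed by a path of length $\Omega(d)$. Expansion lets us link enough pieces by reserved edges to find one more path.

\item In a dense spot with $h$ vertices and average degree close to $d$, we label the vertices randomly with points of the affine plane $\F_q^2$ and apply Lov\'asz's theorem within each line. The resulting paths and cycles have length at most about $h/q$, which is much less than $d$, and those from parallel lines are vertex-disjoint. We can therefore group them into about $h/2$ path forests, each with at most $q$ paths and nearly $d$ edges. Each forest is then joined up into a single path.
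\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:main} subject to three key lemmas}
The two kinds of part are defined as follows.

\begin{definition}
A graph $H$ is an \textbf{$(\alpha,M)$-expander} if $\partial_H(S)\geq\alpha|S|$ for every $S\subset V(H)$ with $|S|\leq M$. It is \textbf{$\lambda$-cut-dense} if $e(A,B)\geq\lambda|A||B|$ for every partition $V(H)=A\cup B$.
\end{definition}

Our three key lemmas carry out steps i)--iii) in turn.

\begin{lemma}\label{lem:partition}
Let $\eta,K,d>0$. Every $n$-vertex graph $G$ has a vertex partition $U_0\cup U_1\cup\dots\cup U_t$, possibly with $U_0=\emptyset$ or $t=0$, such that
\begin{enumerate}[label=\textup{\textbf{A\arabic*}}]
\item\label{A1} at most $2\eta dn$ edges join different parts,
\item\label{A2} $G[U_0]$ is an $(\eta d,Kd)$-expander, and
\item\label{A3} for each $1\leq i\leq t$, $|U_i|\leq 2Kd$ and $G[U_i]$ is $(\eta/K)$-cut-dense.
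\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:expander}
Let $1/d\ll 1/K\ll\eta\leq 1$, and let $\ell$ be an integer with $d/2\leq\ell\leq d$. If $H$ is an $n$-vertex $(\eta d,Kd)$-expander with $\Delta(H)\leq d$, then $H$ contains edge-disjoint paths of length $\ell$ covering all but at most $3\eta dn$ of its edges.
\end{lemma}

\begin{lemma}\label{lem:dense}
Let $1/h\ll\lambda,\gamma\leq 1$. If $H$ is an $h$-vertex $\lambda$-cut-dense graph with average degree $a>\gamma h$, then $H$ contains at least $h/2$ edge-disjoint paths, each of length at least $a-\gamma h$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be a $d$-regular $n$-vertex graph. As $e(G)=nd/2$, we may assume that $\eps<1/2$. Put $\ell=\lceil(1-\eps)d\rceil$ and $\eta=\eps^2/20$, and let $1/d\ll1/K\ll\eta$. Take the partition given by Lemma~\ref{lem:partition}. By \ref{A2} and Lemma~\ref{lem:expander}, edge-disjoint paths of length $\ell$ cover all but at most $3\eta dn$ edges of $G[U_0]$.

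Call $U_i$, for $i\geq1$, \emph{poor} if $G[U_i]$ has average degree less than $(1-\eps/2)d$. In that case $d|U_i|-2e(G[U_i])>\eps d|U_i|/2\geq\eps\, e(G[U_i])$. By \ref{A1},
\begin{equation}\label{eq:deficit}
\sum_{i=0}^t\big(d|U_i|-2e(G[U_i])\big)\leq4\eta dn,
\end{equation}
and every summand is non-negative. So the poor parts contain at most $4\eta dn/\eps$ edges in total.

Now let $i\geq 1$ and suppose that $U_i$ is not poor, so that $d/2\leq|U_i|\leq2Kd$. By \ref{A3} and Lemma~\ref{lem:dense}, with $\lambda=\eta/K$ and $\gamma=\eps/(4K)$, the graph $G[U_i]$ contains at least $|U_i|/2$ edge-disjoint paths of length at least $(1-\eps/2)d-\eps d/2=(1-\eps)d$. Shorten each of them to length exactly $\ell$. They then miss at most $(d-\ell)|U_i|/2\leq\eps d|U_i|/2$ edges of $G[U_i]$.

Including the edges between parts, the number of uncovered edges of $G$ is at most
\[
(2\eta+3\eta+4\eta/\eps+\eps/2)\,dn\leq\eps dn.\qedhere
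\]
\end{proof}

\subsection{Tools}
We use the inequalities of Markov and Chebyshev, and Chernoff's bound in the following form: a binomial random variable $X$ with mean $\mu$ satisfies $\mathbb{P}(|X-\mu|\geq\mu/2)\leq2e^{-\mu/12}$. The only other results we assume are the following.

\begin{theorem}[Lov\'asz~\cite{Lov}]\label{thm:lovasz}
The edges of any $n$-vertex graph can be partitioned into at most $n/2$ paths and cycles.
\end{theorem}

\begin{theorem}[Mader~\cite{Mad}; see {\cite[Theorem~1.4.3]{Die}}]\label{thm:mader}
For each integer $k\geq1$, any graph with average degree at least $4k$ has a $(k+1)$-connected subgraph.
\end{theorem}

\section{Setting aside the dense spots}\label{sec:partition}

Deleting sparse cuts until none remain is a standard device (see, for example, \cite[Lemma~3.1]{CFS14}). A quadratic threshold gives both \ref{A2} and \ref{A3} in a single pass.

\begin{proof}[Proof of Lemma~\ref{lem:partition}]
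Let $\lambda=\eta/K$ and $f(x)=\lambda x(2Kd-x)$. Start with $G'=G$. As long as there is a non-empty set $U\subset V(G')$ with $\partial_{G'}(U)\leq f(|U|)$, take a minimal such set as the next part $U_i$ and delete it from $G'$. Let $U_0$ be the set of vertices left at the end.

As $f(x)\leq2\eta dx$, we have \ref{A1}. As $f(x)\geq\eta dx$ for $0\leq x\leq Kd$, we have \ref{A2}. For \ref{A3}, consider a set $U$ at the moment it is chosen. As $f(|U|)\geq0$, we have $|U|\leq2Kd$. If $U$ is partitioned into non-empty sets $A$ and $B$, then, by minimality,
\[
2e(A,B)=\partial_{G'}(A)+\partial_{G'}(B)-\partial_{G'}(U)>f(|A|)+f(|B|)-f(|A|+|B|)=2\lambda|A||B|.\qedhere
\]
\end{proof}

\section{Decomposing the expander}\label{sec:expander}

In this section we prove Lemma~\ref{lem:expander}. We first choose the reserved edges, and then find the highly connected pieces that they will link.

\subsection{Reserving edges}
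The reserved edges need to inherit expansion only up to a small global error. For this a union bound is enough, however large $n$ is.

\begin{lemma}\label{lem:reserve}
Let $d\geq3$ and $0<\eta\leq1$. Every $n$-vertex graph $H$ with $\Delta(H)\leq d$ has a spanning subgraph $R$ with $e(R)\leq\eta dn$ such that, for every partition $\cU$ of $V(H)$,
\begin{equation}\label{eq:reserve}
\partial_R(\cU)\geq\tfrac{\eta}{2}\,\partial_H(\cU)-2n\log d.
\end{equation}
\end{lemma}

\begin{proof}
Put each edge of $H$ into $R$ independently with probability $\eta$. By Markov's inequality, $e(R)\leq\eta dn$ with probability at least $1/2$. For a fixed partition $\cU$, we have
\[
\E\, e^{-\partial_R(\cU)}=(1-\eta+\eta/e)^{\partial_H(\cU)}\leq e^{-\eta\,\partial_H(\cU)/2},
\]
so, again by Markov's inequality, \eqref{eq:reserve} fails with probability at most $d^{-2n}$.

Splitting a part $U$ into the components of $H[U]$ changes neither side of \eqref{eq:reserve}, so we need only consider partitions into connected parts. Such a partition can be specified by taking a rooted spanning tree of each part and recording, for each vertex, either its parent or that it is a root. Hence there are at most $(d+1)^n$ of them. As $(d+1)^nd^{-2n}<1/2$, a suitable $R$ exists.
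\end{proof}

\subsection{Highly connected pieces}
The next lemma combines Mader's theorem with one round of P\'osa rotations~\cite{Pos}.

\begin{lemma}\label{lem:pieces}
Let $1/d\ll\eta\leq1$ and $\kappa=\eta^2d/4$. Let $L$ be an $n$-vertex graph with $\Delta(L)\leq d$ and $e(L)\geq2\eta dn$ which has no path of length $d$. Then $L$ contains at least $\eta n/d$ vertex-disjoint $\kappa$-connected subgraphs.
\end{lemma}

\begin{proof}
Take a maximal collection of vertex-disjoint $\kappa$-connected subgraphs with at most $d$ vertices each, and suppose that it has fewer than $\eta n/d$ members. Deleting their vertices leaves more than $\eta dn$ edges, so what remains has a subgraph $L'$ with minimum degree at least $\eta d$.

Let $P=v_1\dots v_s$ be a longest path in $L'$, and note that $s\leq d$. All neighbours of $v_1$ in $L'$ lie on $P$. If $v_{i+1}$ is one of them, then $v_iv_{i-1}\dots v_1v_{i+1}\dots v_s$ is also a longest path, so all neighbours of $v_i$ in $L'$ lie on $P$ too. Thus at least $\eta d$ vertices have degree at least $\eta d$ in $L'[V(P)]$, and so this graph has average degree at least $\eta^2d=4\kappa$. By Theorem~\ref{thm:mader} with $k=\lfloor\kappa\rfloor$, it has a $\kappa$-connected subgraph. This contradicts maximality.
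\end{proof}

\subsection{Proof of Lemma~\ref{lem:expander}}

\begin{proof}[Proof of Lemma~\ref{lem:expander}]
We may assume that $n\geq1$. Let
\[
\kappa=\eta^2d/4,\qquad k=\lceil8/\eta^2\rceil+2,\qquad r=\lceil100k/\eta^5\rceil.
\]
Note that $k$ and $r$ depend only on $\eta$. All that we need of $K$ is that $K\geq2k/\eta$.

Take $R$ from Lemma~\ref{lem:reserve}. Let $\cP$ be a maximal collection of edge-disjoint paths of length $\ell$ in $H$, each of which has at most $2rk$ edges in $R$. Let $R'$ and $L$ be the spanning subgraphs of $H$ formed by the uncovered edges inside and outside $R$, respectively. As $|\cP|\leq e(H)/\ell\leq n$, we have
\begin{equation}\label{eq:used}
e(R)-e(R')\leq2rkn.
\end{equation}
Since $e(R')\leq\eta dn$, it suffices to show that $e(L)<2\eta dn$. Suppose otherwise. By the maximality of $\cP$, there is no path of length $d$ in $L$. So Lemma~\ref{lem:pieces} gives $m\geq\eta n/d$ vertex-disjoint $\kappa$-connected subgraphs of $L$, which we call \emph{pieces}. Note that $m\leq n/\kappa$.

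A \emph{link} is a path in $R'$ of length at most $2r$ whose ends lie in different pieces. Its interior is allowed to meet any of the pieces. A family of links defines a multigraph $\Gamma$ whose vertices are the $m$ pieces, with one edge for each link. Take a maximal family of vertex-disjoint links for which $\Gamma$ is a path forest, and let $Z$ be the set of vertices on these links. There are fewer than $m$ links in the family, so
\begin{equation}\label{eq:Z}
|Z|\leq(2r+1)n/\kappa=4(2r+1)n/(\eta^2d).
\end{equation}

\begin{claim}\label{clm:short}
Every component of $\Gamma$ has fewer than $k$ vertices.
\end{claim}

\begin{proof}
Suppose that $D_1\dots D_k$ is a path in $\Gamma$. For $1\leq i<k$, let $Q_i$ be the corresponding link from $y_i\in V(D_i)$ to $x_{i+1}\in V(D_{i+1})$. Let $Y$ be the set of vertices on these links, so that $|Y|\leq k(2r+1)<\kappa/4$.

Let $1<i<k$. As the links are disjoint, $x_i\neq y_i$. As $\delta(D_i)\geq\kappa$, we can greedily grow a path of length $\lceil\kappa/2\rceil$ in $D_i$ which starts at $x_i$ and otherwise avoids $Y$. This path and $Y$ together have fewer than $\kappa$ vertices, and $D_i$ is $\kappa$-connected. Hence the path extends to an $x_i,y_i$-path $P_i$ in $D_i$ whose interior avoids $Y$.

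Now $Q_1P_2Q_2\dots P_{k-1}Q_{k-1}$ is a path of uncovered edges. It has length at least $(k-2)\kappa/2\geq d\geq\ell$ and has at most $2rk$ edges in $R$. A subpath of length $\ell$ could be added to $\cP$, a contradiction.
\renewcommand{\qedsymbol}{$\boxdot$}
\end{proof}

Form a set $\cD$ of pieces by choosing one end of each path of $\Gamma$, where an isolated vertex counts as a path. By Claim~\ref{clm:short}, $|\cD|\geq m/k\geq\eta n/(kd)$. For $D\in\cD$ and $j\geq0$, let $B_j(D)$ be the set of vertices at distance at most $j$ from $V(D)\setminus Z$ in the graph $R'-Z$.

The sets $B_r(D)$, $D\in\cD$, are pairwise disjoint. Otherwise some link avoiding $Z$ would join ends of two different paths of $\Gamma$, and could be added to our family. Therefore at most $n/(Kd)\leq\eta n/(2kd)$ of these sets have more than $Kd$ vertices. Remove the corresponding pieces from $\cD$. We still have $|\cD|\geq\eta n/(2kd)$, and so, by \eqref{eq:Z},
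\begin{equation}\label{eq:volume}
\sum_{D\in\cD}|B_0(D)|\geq\kappa|\cD|-|Z|\geq\frac{\eta^3n}{8k}-|Z|\geq\frac{\eta^3n}{10k}.
\end{equation}
By the pigeonhole principle, there is some $0\leq j<r$ for which $T=\bigcup_{D\in\cD}\big(B_{j+1}(D)\setminus B_j(D)\big)$ has at most $n/r$ vertices. Let $\cU$ be the partition of $V(H)$ into the sets $B_j(D)$, $D\in\cD$, and the set of all other vertices.

Every edge of $R'$ that joins two parts of $\cU$ meets $Z\cup T$. Hence, by \eqref{eq:used} and \eqref{eq:Z}, and as $d$ is large,
\[
\partial_R(\cU)\leq2rkn+d|Z|+dn/r<2dn/r.
\]
On the other hand, each $B_j(D)$ has at most $Kd$ vertices, so $\partial_H(\cU)\geq\frac12\sum_{D\in\cD}\eta d|B_j(D)|$ by expansion. With \eqref{eq:reserve}, \eqref{eq:volume} and the choice of $r$, this gives
\[
\partial_R(\cU)\geq\frac{\eta^5dn}{40k}-2n\log d\geq\frac{5dn}{2r}-2n\log d>2dn/r,
\]
a contradiction.
\end{proof}

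\section{Decomposing the dense spots}\label{sec:dense}

In this section we prove Lemma~\ref{lem:dense}. We first find path forests with the right number of edges and boundedly many paths. We then use cut-density to turn each of them into one path.

\subsection{Path forests of nearly equal size}
The following lemma makes no assumption on degrees or connectivity. This is why we never have to regularise a graph.

\begin{lemma}\label{lem:forests}
Let $q$ be prime and $1/h\ll1/q$. Every $h$-vertex graph $H$ with average degree $a>3h/q$ contains at least $h/2$ edge-disjoint path forests, each with at most $q$ paths and at least $a-3h/q$ edges.
\end{lemma}

\begin{proof}
Choose a map $\phi\colon V(H)\to\F_q^2$ uniformly at random. For each slope $s\in\F_q$, let $H_s$ be the spanning subgraph of $H$ formed by the edges $uv$ for which $\phi(u)-\phi(v)$ is a non-zero multiple of $(1,s)$. The graphs $H_s$ are edge-disjoint, and $H_s$ is the vertex-disjoint union of the $q$ graphs $H_s[\phi^{-1}(\Lambda)]$, where $\Lambda$ runs over the lines of slope $s$.

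Each edge lies in $H_s$ with probability $(q-1)/q^2$. These events are pairwise independent, because of any two distinct edges, each has an end outside the other. So $e(H_s)$ has variance at most $h^2$. Also, for each line $\Lambda$, $|\phi^{-1}(\Lambda)|$ has mean $h/q$ and variance at most $h$. By Chebyshev's inequality, we can fix $\phi$ so that, for all $s$ and $\Lambda$,
\[
e(H_s)\geq\frac{q-1}{q^2}\cdot\frac{ah}{2}-h^{3/2}\qquad\text{and}\qquad|\phi^{-1}(\Lambda)|\leq2m,\quad\text{where }m=\Big\lceil\frac{h/q+h^{2/3}}{2}\Big\rceil.
\]
As $qm\geq h/2$, it suffices to find $m$ suitable forests in each $H_s$.

Fix $s$. For each line $\Lambda$ of slope $s$, use Theorem~\ref{thm:lovasz} to decompose $H_s[\phi^{-1}(\Lambda)]$ into at most $m$ paths and cycles, and add empty graphs to obtain exactly $m$ \emph{items}. Each item has at most $2m$ edges. We distribute the items among $m$ bins, one line at a time, with each bin receiving one item from each line. The \emph{load} of a bin is the number of edges in it. For each line, we give its largest item to the bin with the smallest load, its second largest item to the bin with the second smallest load, and so on.

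Any two loads always differ by at most $2m$. Indeed, when bins with loads $x\leq x'$ receive items with $y\geq y'$ edges, the new difference is $(x'-x)-(y-y')$, and both brackets lie in $[0,2m]$. So at the end every load is at least $e(H_s)/m-2m$.

The $q$ items in a bin come from distinct parallel lines, so they are vertex-disjoint. Deleting one edge from each cycle among them leaves a path forest with at most $q$ paths. As $a\leq h$, its number of edges is at least
\[
\frac{e(H_s)}{m}-2m-q\geq\Big(1-\frac1q\Big)a-\frac hq-O(qh^{2/3})\geq a-\frac{3h}{q}.\qedhere
\]
\end{proof}

\subsection{Connecting paths}
As noted in the introduction, the next lemma and its proof follow Conlon, Fox and Sudakov~\cite[Lemma~3.2]{CFS14}.

\begin{lemma}\label{lem:connect}
Let $1/h\ll\lambda,p\leq1$ and let $H$ be an $h$-vertex $\lambda$-cut-dense graph. Then there is a set $W\subset V(H)$ with $|W|\leq2ph$ and the following property. Let $Z\subset V(H)$ satisfy $|Z|\leq h^{2/3}$, and let $F$ be a subgraph of $H$ with $\Delta(F)\leq h^{2/3}$. Then any two distinct vertices $u,v\notin W$ are joined by a path in $H$ of length between $2$ and $h^{1/10}$ which uses no edge of $F$ and has its interior in $W\setminus Z$.
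\end{lemma}

\begin{proof}
By cut-density, $\delta(H)\geq\lambda(h-1)\geq\lambda h/2$. For each vertex $u$, let $A_0(u)=N(u)$, and obtain $A_{i+1}(u)$ from $A_i(u)$ by adding every vertex with at least $\lambda|A_i(u)|/2$ neighbours in $A_i(u)$. Writing $A_i=A_i(u)$ and $C_i=V(H)\setminus A_i$, we have
\[
\lambda|A_i||C_i|\leq e(A_i,C_i)\leq|A_i||A_{i+1}\setminus A_i|+\lambda|A_i||C_i|/2.
\]
Thus $|C_{i+1}|\leq(1-\lambda/2)|C_i|$, and so $A_i=V(H)$ for some $i\leq h^{1/10}-2$.

Consider the sets $N(w)$ for $w\in V(H)$, and the sets $N(w)\cap A_i(u)$ for all $u$, $i$ and $w\in A_{i+1}(u)\setminus A_i(u)$. There are at most $h+h^2$ of them, and each has at least $\lambda^2h/4$ vertices. Put each vertex into $W$ independently with probability $p$. By Chernoff's bound and a union bound, we can choose $W$ so that $|W|\leq2ph$ and $W$ contains more than $3h^{2/3}$ vertices of each of these sets.

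Given $Z$, $F$, $u$ and $v$, we build the path starting from $v$. First step to a neighbour of $v$ in $W$. Then, while the current vertex lies in $A_{i+1}(u)\setminus A_i(u)$ for some $i\geq0$, step to one of its neighbours in $W\cap A_i(u)$. At each step we avoid $Z$, the $F$-neighbours of $u$, and the $F$-neighbours of the current vertex. This is possible because at most $3h^{2/3}$ vertices are excluded. The least $i$ for which the current vertex lies in $A_i(u)$ decreases at every step after the first, so no vertex is repeated. After at most $h^{1/10}-1$ steps we reach $A_0(u)=N(u)$, and we finish with the edge to $u$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:dense}}

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
Choose a prime $q$ with $8/\gamma\leq q\leq16/\gamma$, and take $W$ from Lemma~\ref{lem:connect} with $p=1/q$. Deleting all edges that meet $W$ lowers the average degree by at most $2|W|\leq4h/q$. Applying Lemma~\ref{lem:forests} to the resulting graph and discarding isolated vertices, we get $\lceil h/2\rceil$ edge-disjoint path forests in $H-W$, each with at most $q$ paths and at least $a-7h/q$ edges.

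We turn these forests into paths one at a time, using for each at most $q$ \emph{connectors} given by Lemma~\ref{lem:connect}. Every edge of a connector meets $W$, and so lies in none of the forests. Let $F$ be the union of the connectors used for the forests treated so far. Then $e(F)\leq qh^{11/10}$, and we will maintain that $\Delta(F)\leq\sqrt h+2$.

To treat the next forest, let $Z$ be the set of vertices with degree at least $\sqrt h$ in $F$, so that $|Z|\leq2qh^{3/5}\leq h^{2/3}/2$. From each path of the forest, delete endvertices for as long as they lie in $Z$. This loses at most $|Z|\leq h/q$ edges in total, so at least $a-8h/q\geq a-\gamma h$ edges remain.

Now join the surviving paths end to end by repeated use of Lemma~\ref{lem:connect}. Each connector is chosen to avoid the edges of $F$, the set $Z$, and the at most $qh^{1/10}\leq h^{2/3}/2$ interior vertices of the earlier connectors for this forest. The result is a path of length at least $a-\gamma h$ which is edge-disjoint from all the paths built before. The new connectors miss $Z$ and lie on a single path, so adding them to $F$ preserves the bound $\Delta(F)\leq\sqrt h+2$. After treating every forest, we have the required paths.
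\end{proof}

\section{Concluding remarks}\label{sec:concluding}

The proof gives slightly more than Theorem~\ref{thm:main}. First, we may take $K=2k/\eta$, and then $1/\eta$, $k$, $r$, $K$, $1/\lambda$, $1/\gamma$ and $q$ are all bounded by fixed powers of $1/\eps$. Each inequality for which we needed $d$, or $h\geq d/2$, to be large holds once $d$ exceeds a fixed power of these quantities. Hence $d_0=\eps^{-O(1)}$ suffices for $\eps<1/2$. That is, the theorem holds for large $d$ with $\eps=d^{-c}$, for some absolute constant $c>0$.

Second, apart from the bound $\Delta(G)\leq d$, regularity was used only in \eqref{eq:deficit}. If $G$ has maximum degree at most $d$ and average degree at least $(1-\eps^2/20)d$, then \eqref{eq:deficit} holds with $5$ in place of $4$, and the final count still goes through. So the conclusion of Theorem~\ref{thm:main} holds for these graphs as well.

Our argument discards the edges between parts, and so does not address the exact question in Problem~\ref{prob:kotzig}. It is also asked in~\cite{MMPS} whether every $2d$-regular graph can be approximately decomposed into copies of any given tree with $d$ edges. Lemma~\ref{lem:partition} applies to that question unchanged, but our use of Lov\'asz's theorem is specific to paths.

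\end{document}
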